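\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_n}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\iO}{\int_\Omega}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\quad}

\begin{document}

\title{A short proof of well-posedness and long-time behavior\\
for a phase segregation problem of the Allen-Cahn type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colli, Gilardi, Podio-Guidugli and Sprekels proved global well-posedness for an Allen-Cahn equation whose memory term is driven by the square of the time derivative of the unknown. We show that, after the values of the unknown are truncated, this term is globally Lipschitz continuous in $H^1(0,T;L^2(\Omega))$. Existence and uniqueness then follow from the energy estimate for the linear heat equation, with no regularity theory and under weaker assumptions on the data. The regularity statements and the description of the $\omega$-limit set are also recovered in full.
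\end{abstract}

\section{Problem setting}

In Podio-Guidugli's theory of phase segregation \cite{Podio}, which modifies that of Gurtin \cite{Gurtin}, the state of a body $\Omega$ is given by an order parameter $\rho\in(0,1)$ and a chemical potential $\mu\ge0$. When microenergy does not diffuse, the balances of microforces and of microenergy read
\begin{equation}\label{system}
\kappa\,\dt\rho-\Delta\rho+f'(\rho)=\mu,
\qquad
\dt(-\mu^2\rho)=\mu\bigl(\kappa|\dt\rho|^2+\bs\bigr).
\end{equation}
Here $\kappa>0$ is a constant, $\bs$ is a given source, and $f$ is a potential whose derivative blows up at $0$ and $1$. In terms of $\xi:=\mu^2\rho$, and with boundary and initial conditions added, the problem is
\begin{gather}
\kappa\,\dt\rho-\Delta\rho+f'(\rho)=\sqrt{\xi/\rho},
\qquad \dn\rho=0,\qquad \rho(0)=\rho_0,\label{pde}\\
\dt\xi+\frac{\kappa|\dt\rho|^2+\bs}{\sqrt\rho}\,\sqrt\xi=0,
\qquad \xi(0)=\xi_0.\label{ode}
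\end{gather}
For a given $\rho$, problem \eqref{ode} may have many solutions. Colli, Gilardi, Podio-Guidugli and Sprekels \cite{CGPS} select the largest one, which turns \eqref{pde} into an equation with memory. They prove that this equation has a unique global solution, that the solution is regular, and that its limit points are steady states. These results are reviewed in \cite{RIMS}, and the method is used again in \cite{Temp} for a model with temperature. We know of no other proof. The purpose of this paper is to give a simpler one.

\section{Solution strategy and summary of contents}

The difficulty is the square $|\dt\rho|^2$ in \eqref{ode}. In \cite{CGPS} it is controlled by an a~priori bound for $\dt\rho$ in $L^\infty$. That bound requires $L^p$ estimates for a nonlinear auxiliary problem and an $L^\infty$ estimate for its time derivative. The contraction argument then takes place in a set defined by all these estimates, and every solution has to be shown to lie in that set.

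We avoid this construction by the following observation. The square acts only where $\xi>0$, and there it consumes $\sqrt\xi$, of which only a bounded amount is available. Hence, at each point $x$, the integral of $|\dt\rho|^2$ over the times at which $\xi>0$ is bounded, \emph{whether or not $\rho$ solves \eqref{pde}}. It follows that changing $\dt\rho(x,\cdot)$ by $\delta$ in $L^2(0,t)$ changes $\sqrt{\xi(x,t)}$ by at most $c(\delta+\delta^2)$. Since $\sqrt\xi$ is bounded, the term $\delta^2$ can be dropped. The memory term is thus globally Lipschitz continuous (Lemma~\ref{Lip}), and Picard iteration for the linear heat equation converges from any starting point. Regularity is checked afterwards, for the solution alone.

Lemma~\ref{Lip} is the new ingredient. The others have the following origins. From \cite{CGPS} we take the constant barriers, the idea of passing from $L^p$ to $L^\infty$ by a time differentiation, and the plan of the long-time analysis. A bound like that of Lemma~\ref{Budget} appears in \cite[Sect.~5]{CGPS}, where it serves to study the solution as $t\to\infty$. Inequality \eqref{compare} is a one-sided, localized form of an estimate in \cite[Sect.~4]{CGPS}, whose proof is attributed there to A.~Pratelli. The explicit formula \eqref{skor} for the maximal solution is Skorokhod's reflection formula \cite{Sko} (see also \cite{KLRS}), and the exponential weight in the fixed point argument is Bielecki's \cite{Bie}. No result of \cite{CGPS} is assumed.

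The theorems are stated in Section~\ref{Main} and proved in Sections~\ref{Well} and~\ref{Long}. The Appendix contains the one elementary lemma we need on the ordinary differential equation.

\section{Main results}\label{Main}

Let $\Omega\subset\mathbb R^N$, $N\ge1$, be a bounded domain with smooth boundary $\Gamma$. We write $H:=L^2(\Omega)$, $V:=H^1(\Omega)$, and $Q_t:=\Omega\times(0,t)$ for $0<t\le\infty$. Throughout the paper,
\begin{gather}
f\in C^2(0,1),\quad f\ge0,\quad
\lim_{r\searrow0}f'(r)=-\infty,\quad \lim_{r\nearrow1}f'(r)=+\infty,\label{hpf}\\
\bs\in L^2(Q_T)\ \text{ for all } T<\infty,\qquad
\bs^-\in L^1(0,\infty;L^\infty(\Omega)),\label{hps}\\
\rho_0\in V,\quad 0<\rho_0<1,\quad
\frac1{\rho_0}+\frac1{1-\rho_0}\in L^\infty(\Omega),\qquad
0\le\xi_0\in L^\infty(\Omega),\label{hp0}
\end{gather}
where $\bs^-:=\max\{-\bs,0\}$. For $a\in L^1(Q_T)$ we set
\[
\cS(a):=\bigl\{w\in W^{1,1}(0,T;L^1(\Omega)):\ w(0)=\sqrt{\xi_0},\ \ w\ge0,\ \
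\dt w=-a\ \text{ a.e.\ where } w>0\bigr\}.
\]
Functions in $W^{1,1}(0,T;L^1(\Omega))$ are always represented so as to be absolutely continuous in $t$ for a.a.\ $x$. By Lemma~\ref{Ode} in the Appendix, $\cS(a)$ has a greatest element for the a.e.\ order.

As in \cite{CGPS}, a \emph{solution} on $[0,T]$ is a function $\rho$ such that
\begin{gather}
\rho\in H^1(0,T;H)\cap C^0([0,T];V),\qquad \rho(0)=\rho_0,\label{Pa}\\
0<\rho<1\ \text{ a.e.\ in } Q_T,\qquad
\frac1\rho+\frac1{1-\rho}\in L^\infty(Q_T),\label{Pb}\\
\kappa\iO\dt\rho\,z+\iO\nabla\rho\cdot\nabla z+\iO f'(\rho)\,z=\iO\sqrt{\xi/\rho}\;z
\quad\text{for all } z\in V,\ \text{a.e.\ in }(0,T),\label{Pc}
\end{gather}
where $\xi$ is the maximal solution to \eqref{ode}, that is,
\begin{equation}\label{Pd}
\sqrt\xi=\sup\,\cS\Bigl(\frac{\kappa|\dt\rho|^2+\bs}{2\sqrt\rho}\Bigr).
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{hpf}--\eqref{hp0}. Problem \eqref{Pa}--\eqref{Pd} has exactly one solution for each $T\in(0,\infty)$, and
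\begin{equation}\label{bounds}
\rho_*\le\rho\le\rho^*\quad\text{and}\quad 0\le\xi\le\xi^*\quad\text{a.e.\ in } Q_T,
\end{equation}
with constants $\rho_*,\rho^*\in(0,1)$ and $\xi^*\ge0$ that do not depend on $T$. If in addition
\begin{equation}\label{high}
\bs\in L^\infty(Q_\infty),\qquad \rho_0\in H^2(\Omega),\qquad
\dn\rho_0=0\ \text{ on }\Gamma,\qquad \Delta\rho_0\in L^\infty(\Omega),
\end{equation}
then
\begin{equation}\label{reg}
\rho\in L^p(0,T;W^{2,p}(\Omega))\ \text{ for all } p<\infty,
\qquad \dt\rho\in L^\infty(Q_T).
\end{equation}
\end{theorem}

By formula \eqref{skor}, $\xi(t)$ depends only on the values of $\rho$ up to time $t$. So restrictions of solutions are solutions, and by uniqueness they fit together into one solution on $[0,\infty)$.

\begin{theorem}\label{T2}
Assume \eqref{hpf}--\eqref{hp0}, and let $\rho$ be the global solution. Then $\ph_\infty(x):=\lim_{t\to\infty}\sqrt{\xi(x,t)}$ exists for a.a.\ $x\in\Omega$, and $\ph_\infty\in L^\infty(\Omega)$. The set
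\[
\omega(\rho):=\{\rho_\infty\in H:\ \rho(t_n)\to\rho_\infty\text{ in } H\text{ for some } t_n\nearrow\infty\}
\]
is a nonempty, compact and connected subset of $H$. Each $\rho_\infty\in\omega(\rho)$ belongs to $V$, takes values in $[\rho_*,\rho^*]$, and satisfies
\begin{equation}\label{stat}
\iO\nabla\rho_\infty\cdot\nabla z+\iO f'(\rho_\infty)\,z
=\iO\frac{\ph_\infty}{\sqrt{\rho_\infty}}\,z\qquad\text{for all } z\in V.
\end{equation}
\end{theorem}

\begin{remark}
These statements contain both theorems of \cite{CGPS}. There, \eqref{high} is assumed for all the conclusions, and $f$ is also required to be the sum of a convex function and a function with bounded derivative. The variant with a multivalued $f'$, which is sketched in remarks of \cite{CGPS}, is not part of those theorems and is not considered here.
\end{remark}

\section{Existence and uniqueness}\label{Well}

This section contains the proof of Theorem~\ref{T1}. We use two classical facts on the linear heat equation. Let $S(t)$ be the semigroup on $H$ generated by $\kappa^{-1}\Delta$ with Neumann boundary conditions, and put
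\[
(\cL g)(t):=\frac1\kappa\int_0^tS(s)\,g(t-s)\,ds .
\]

\noindent(L1) \emph{Energy solutions} (see, e.g., \cite[Ch.~III]{Brezis}). For $w_0\in V$ and $g\in L^2(Q_T)$, the function $w=S(\cdot)w_0+\cL g$ is the unique variational solution in $H^1(0,T;H)\cap C^0([0,T];V)$ to $\kappa\,\dt w-\Delta w=g$, $\dn w=0$, $w(0)=w_0$. For all $t\in[0,T]$,
\begin{equation}\label{energy}
\kappa\int_{Q_t}|\dt w|^2+\frac12\iO|\nabla w(t)|^2
=\frac12\iO|\nabla w_0|^2+\int_{Q_t}g\,\dt w .
\end{equation}

\noindent(L2) \emph{$L^p$ regularity} (see \cite{DHP,Pruss}). For $2\le p<\infty$, the operator $\cL$ maps $L^p(Q_T)$ into
\[
W_p:=W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega)).
\]

The second fact is needed only for \eqref{reg}. The letter $c$ denotes constants that depend only on the data, on $T$, and on the numbers fixed in the next step.

\step{Choice of the constants}
By \eqref{hpf} and \eqref{hp0}, every sufficiently small $\rho_*>0$ satisfies
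\begin{equation}\label{low}
\rho_*\le\rho_0\ \text{ a.e.\ in }\Omega,\qquad f'(\rho_*)\le0.
\end{equation}
We fix such a number and set
\[
K:=\|\xi_0\|_{L^\infty(\Omega)}^{1/2}
+\rho_*^{-1/2}\,\|\bs^-\|_{L^1(0,\infty;L^\infty(\Omega))},\qquad \xi^*:=K^2 .
\]
We then fix any $\rho^*<1$ so close to $1$ that
\begin{equation}\label{up}
\rho_0\le\rho^*\ \text{ a.e.\ in }\Omega,\qquad f'(\rho^*)\ge K\rho_*^{-1/2}.
\end{equation}
None of these choices involves $T$.

\step{The truncated problem}
For $v$ in the affine space
\[
\cX:=\{v\in H^1(0,T;H):\ v(0)=\rho_0\}
\]
we define $\tilde v:=\min\{\max\{v,\rho_*\},\rho^*\}$ and
\[
a_v:=\frac{\kappa|\dt v|^2+\bs}{2\sqrt{\tilde v}}\in L^1(Q_T),\qquad
\Phi(v):=\max\cS(a_v),\qquad
F(v):=\frac{\Phi(v)}{\sqrt{\tilde v}}-f'(\tilde v).
\]
We are going to solve $\kappa\,\dt\rho-\Delta\rho=F(\rho)$. The inequalities in the next two lemmas hold for a.a.\ $x\in\Omega$ and all $t\in[0,T]$; the variable $x$ is omitted.

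\begin{lemma}\label{Budget}
Let $v\in\cX$ and $\ph:=\Phi(v)$, and let $\chi$ be the characteristic function of $\{\ph>0\}$. Then
\begin{equation}\label{budget}
\ph(t)+\int_0^t\chi\,\frac{\kappa|\dt v|^2+|\bs|}{2\sqrt{\tilde v}}\,ds\le K .
\end{equation}
In particular, $0\le\Phi(v)\le K$ and $F(v)\in L^\infty(Q_T)$.
\end{lemma}

\begin{proof}
The derivative of an absolutely continuous function vanishes a.e.\ on its zero set, so $\dt\ph=-\chi a_v$. Since $|\bs|=\bs+2\bs^-$, the left-hand side of \eqref{budget} equals $\sqrt{\xi_0}+\int_0^t\chi\,\bs^-\,\tilde v^{-1/2}\,ds$, which is at most $K$.
\end{proof}

\begin{lemma}\label{Lip}
There is a constant $L$ such that, for all $v_1,v_2\in\cX$,
\begin{equation}\label{lip}
|F(v_1)(t)-F(v_2)(t)|\le L\,\delta,\qquad\text{where}\quad
\delta:=\Bigl(\int_0^t|\dt(v_1-v_2)|^2\,ds\Bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and write $u_i:=\dt v_i$ and $\ph_i:=\Phi(v_i)$. On $[0,t]$ we have $|\tilde v_1-\tilde v_2|\le|v_1-v_2|\le\sqrt T\,\delta$, and therefore
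\begin{equation}\label{easy}
|\tilde v_1^{-1/2}-\tilde v_2^{-1/2}|+|f'(\tilde v_1)-f'(\tilde v_2)|\le c\,\delta .
\end{equation}
As $0\le\ph_i\le K$, it is enough, by symmetry, to prove that $\ph_1(t)-\ph_2(t)\le c\,\delta$. If $\delta\ge1$, this holds with $c=K$. So let $\delta<1$. We have
\[
2(a_{v_2}-a_{v_1})
=(\kappa u_1^2+\bs)\bigl(\tilde v_2^{-1/2}-\tilde v_1^{-1/2}\bigr)
+\kappa\,\tilde v_2^{-1/2}\bigl(2u_1(u_2-u_1)+(u_2-u_1)^2\bigr).
\]
Let $\chi_1$ be the characteristic function of $\{\ph_1>0\}$. By the comparison inequality \eqref{compare}, followed by \eqref{easy} and the Cauchy-Schwarz inequality,
\begin{align*}
\ph_1(t)-\ph_2(t)&\le\int_0^t\chi_1\,|a_{v_2}-a_{v_1}|\,ds\\
&\le c\,\delta\int_0^t\chi_1\,(\kappa u_1^2+|\bs|)\,ds
+c\,\delta\Bigl(\int_0^t\chi_1\,\kappa u_1^2\,ds\Bigr)^{1/2}+c\,\delta^2 .
\end{align*}
Both integrals in the last line are at most $2K$, by \eqref{budget} and $\tilde v_1\le1$. Since $\delta^2\le\delta$, the proof is complete.
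\end{proof}

\step{The fixed point argument}
Define $\Psi:\cX\to\cX$ by $\Psi(v):=S(\cdot)\rho_0+\cL F(v)$. Fix $\lambda>L^2/\kappa^2$ and set
\[
d(v_1,v_2)^2:=\sup_{0\le t\le T}e^{-\lambda t}\int_{Q_t}|\dt(v_1-v_2)|^2 .
\]
On $\cX$ this metric is equivalent to that of $H^1(0,T;H)$, so it is complete. Identity \eqref{energy} with $w_0=0$ gives $\kappa\|\dt\cL g\|_{L^2(Q_t)}\le\|g\|_{L^2(Q_t)}$. Hence, by Lemma~\ref{Lip},
\begin{align*}
\kappa^2\int_{Q_t}|\dt(\Psi(v_1)-\Psi(v_2))|^2
&\le\int_{Q_t}|F(v_1)-F(v_2)|^2\\
&\le L^2\int_0^t\!\Bigl(\int_{Q_s}|\dt(v_1-v_2)|^2\Bigr)ds
\le\frac{L^2}\lambda\,e^{\lambda t}\,d(v_1,v_2)^2 .
\end{align*}
Thus $\Psi$ is a contraction and has a unique fixed point $\rho$. By (L1), $\rho$ satisfies \eqref{Pa}.

\step{Existence}
We test the equation $\kappa\,\dt\rho-\Delta\rho=F(\rho)$ by $z:=\rho-\tilde\rho$, which vanishes at $t=0$, and obtain
\[
\frac\kappa2\iO|z(t)|^2+\int_{Q_t}|\nabla z|^2=\int_{Q_t}F(\rho)\,z .
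\]
Where $z<0$ we have $F(\rho)\ge-f'(\rho_*)\ge0$, by \eqref{low}. Where $z>0$ we have $F(\rho)\le K\rho_*^{-1/2}-f'(\rho^*)\le0$, by \eqref{up}. The right-hand side is therefore nonpositive, and $\rho=\tilde\rho$. So $\rho$ solves \eqref{Pa}--\eqref{Pd} with $\sqrt\xi=\Phi(\rho)\le K$, and \eqref{bounds} holds.

\step{Uniqueness}
By \eqref{Pb}, any two solutions take their values in a common compact subset of $(0,1)$. In \eqref{low} and \eqref{up} we may choose first $\rho_*$ and then $\rho^*$ so that $[\rho_*,\rho^*]$ contains this set. Both solutions are then fixed points of the corresponding contraction $\Psi$, and so they coincide.

\step{Regularity}
Assume \eqref{high}, and set $G:=F(\rho)+\Delta\rho_0\in L^\infty(Q_T)$. Since $\dn\rho_0=0$, (L1) yields
\[
\rho-\rho_0=\cL G\qquad\text{and}\qquad t\rho_0=\cL(\kappa\rho_0-t\Delta\rho_0).
\]
By (L2), both functions lie in $W_p$ for all finite $p$. Hence $\rho_0\in W^{2,p}(\Omega)$ and $\rho\in W_p$, which gives the first part of \eqref{reg}.

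Next, $G=\Phi(\rho)\rho^{-1/2}-f'(\rho)+\Delta\rho_0$ is absolutely continuous in $t$ for a.a.\ $x$. From $|\dt\Phi(\rho)|\le|a_\rho|$, \eqref{bounds} and the boundedness of $\bs$, we get $|\dt G|\le c\,(1+|\dt\rho|^2)$. Thus $\dt G\in L^p(Q_T)$ for all finite $p$. In particular $G\in H^1(0,T;H)$, and we may differentiate the convolution $\cL G$:
\[
\dt\rho=\kappa^{-1}S(\cdot)\,G(0)+\cL(\dt G),\qquad
G(0)=\sqrt{\xi_0/\rho_0}-f'(\rho_0)+\Delta\rho_0\in L^\infty(\Omega).
\]
The first summand is bounded, by the maximum principle for the heat equation. The second lies in $W_p\subset W^{1,p}(Q_T)$ by (L2), and $W^{1,p}(Q_T)\subset L^\infty(Q_T)$ for $p>N+1$. This proves Theorem~\ref{T1}.\qed

\section{Long-time behavior}\label{Long}

We turn to Theorem~\ref{T2}. Put $\ph:=\sqrt\xi$. Since $K$ does not depend on $T$, Lemma~\ref{Budget} gives
\begin{equation}\label{bv}
\ph(t)+\int_0^t|\dt\ph|\,ds\le K\qquad\text{for all } t\ge0,\ \text{a.e.\ in }\Omega .
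\end{equation}
Hence $\ph_\infty$ exists a.e.\ and $0\le\ph_\infty\le K$.

\step{The energy estimate}
We apply \eqref{energy} with $w=\rho$ and $g=F(\rho)$, noting that
\[
F(\rho)\,\dt\rho=\dt\bigl(2\ph\sqrt\rho-f(\rho)\bigr)-2\sqrt\rho\;\dt\ph .
\]
As $f\ge0$ and $\rho\le1$, we deduce from \eqref{bv} that, for all $t\ge0$,
\begin{equation}\label{global}
\kappa\int_{Q_t}|\dt\rho|^2+\frac12\iO|\nabla\rho(t)|^2
\le\iO\Bigl(\frac12|\nabla\rho_0|^2+f(\rho_0)\Bigr)+2K|\Omega| .
\end{equation}
So the trajectory is bounded in $V$, and hence relatively compact in $H$. It is also continuous. The closures in $H$ of the sets $\rho([n,\infty))$ thus form a decreasing sequence of nonempty compact connected sets. Their intersection $\omega(\rho)$ has the same three properties.

\step{Conclusion}
Let $t_n\nearrow\infty$ and $\rho(t_n)\to\rho_\infty$ in $H$. Then $\rho_\infty\in V$ and $\rho_*\le\rho_\infty\le\rho^*$. For $t\in[0,1]$ set $\rho_n(t):=\rho(t_n+t)$ and $\ph_n(t):=\ph(t_n+t)$. By \eqref{global}, $\dt\rho_n\to0$ in $L^2(Q_1)$. Therefore $\rho_n\to\rho_\infty$ strongly in $C^0([0,1];H)$ and, again by \eqref{global}, weakly in $L^2(0,1;V)$. Also $\ph_n\to\ph_\infty$ in $L^2(Q_1)$, by dominated convergence. Since $f'$ and $r\mapsto r^{-1/2}$ are Lipschitz continuous on $[\rho_*,\rho^*]$, we can integrate \eqref{Pc} over $(t_n,t_n+1)$ and let $n\to\infty$. The result is \eqref{stat}.\qed

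\section{Appendix}

The following lemma identifies the maximal solution. Its proof is independent of Sections~\ref{Well} and~\ref{Long}.

\begin{lemma}\label{Ode}
For $a\in L^1(Q_T)$ define, a.e.\ in $\Omega$,
\begin{equation}\label{skor}
A(t):=\int_0^ta\,ds,\qquad
m(t):=\max\Bigl\{\sqrt{\xi_0},\ \max_{0\le s\le t}A(s)\Bigr\},\qquad
\ph:=m-A .
\end{equation}
Then $\ph$ is the greatest element of $\cS(a)$. Moreover, if $b\in L^1(Q_T)$ and $w\in\cS(b)$, then
\begin{equation}\label{compare}
w(t)-\ph(t)\le\int_0^t\chi_{\{w>0\}}\,|a-b|\,ds
\qquad\text{for all } t\in[0,T],\ \text{a.e.\ in }\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The function $m$ is measurable on $Q_T$, because the inner maximum is a supremum over rational $s$. For $s\le t$ we have $0\le m(t)-m(s)\le\int_s^t|a|$. Hence $\ph\in W^{1,1}(0,T;L^1(\Omega))$ and $\dt\ph\ge-a$. Clearly $\ph\ge0$ and $\ph(0)=\sqrt{\xi_0}$. If $\ph(t)>0$, then $A(t)<m(t)$, so $m$ is constant near $t$. Thus $\dt\ph=-a$ a.e.\ where $\ph>0$, and $\ph\in\cS(a)$.

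Now let $w\in\cS(b)$. Almost everywhere on $\{w>\ph\}$ we have $w>0$, and so $\dt(w-\ph)\le a-b$. Therefore $\dt(w-\ph)^+\le\chi_{\{w>0\}}|a-b|$ a.e.\ in $Q_T$. As $w(0)=\ph(0)$, integration gives \eqref{compare}. The choice $b=a$ shows that $w\le\ph$ for all $w\in\cS(a)$.
\end{proof}

\end{document}
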